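\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Superexponential localization in disordered Apollonian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Anderson localization on the Apollonian network (AN) and determine how its eigenstates decay. Under diagonal disorder, localization holds at all energies when the disorder is strong, and outside a central energy window at any nonzero strength. The decay is Gaussian in the graph distance, uniformly in the generation $n$. To leading order, the amplitude at a distant site is the product of the inverse degrees along the best path to it. At a typical site it equals $2^{-(2/11+o(1))n^2}$, for every energy and disorder strength in this regime. We also show, for each realization of diagonal and off-diagonal disorder, that an eigenstate of large energy $E$ peaks on a site of weighted degree $E^2+O(|E|)$. The extreme eigenstates place asymptotically half of their weight on the hub. The hierarchical localization seen numerically in small networks thus obeys exact laws in arbitrarily large ones.
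\end{abstract}

\maketitle

\section{INTRODUCTION}

Many natural and technological networks combine short distances with a broad distribution of degrees \cite{albert}. The Apollonian network (AN) \cite{andrade} has both features and is built by a deterministic rule. One starts from a triangle and, at each generation, places a site in every triangular face and links it to the three vertices of that face. The AN has served as a model for quantum walks \cite{xu}, coupled cavities \cite{almeida}, and electronic transport \cite{cardoso}. Its clean spectrum contains many gaps and highly degenerate levels \cite{miranda}.

Random potentials can localize a quantum particle, and on regular lattices the resulting states decay exponentially \cite{evers}. The outcome on the AN is not obvious, since a few hubs join any two sites in $O(\ln N)$ steps, where $N$ is the network size.

Earlier studies of this question are numerical. Cardoso \emph{et al.} \cite{cardoso} computed participation ratios near zero energy up to generation $8$ and suggested that any disorder localizes all states. Souza, de Moura, and Almeida \cite{souza} recently examined the largest site probability $P_{\max}$ of each eigenstate at generation $6$. They found that it lies on highly connected sites at the spectral edges and on low-degree sites at the band center, for both diagonal and off-diagonal disorder. Neither study establishes localization for $N\to\infty$ or gives a decay law.

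The rigorous results known to us do not cover the AN. The fractional-moment method \cite{am} yields localization at strong disorder on graphs of bounded degree, and near the bottom of the spectrum on fractals such as the Sierpinski gasket \cite{shou}. Its extension to unbounded degrees \cite{tautenhahn} requires control of the number of self-avoiding paths. On the AN, even the number of two-step paths between two sites is unbounded in $N$. The relation between large eigenvalues and square roots of degrees is known for the top of the spectrum of random ANs \cite{frieze}. For inhomogeneous random graphs, the corresponding eigenvectors are known to concentrate around resonant sites \cite{buc}. These works involve no random potential and do not address the bulk.

In this work, we prove that hubs act as barriers and cause a decay faster than any exponential. We obtain localization uniformly in the generation and find the exact leading order of the decay. We then derive the relation between energy and degree observed in Ref.~\cite{souza}. The main new tool is an estimate on minors of the Green function that gains a power of the degree at every site of a path.

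\section{METHODS}

We study the model of Ref.~\cite{souza},
\begin{equation}
H=\sum_v\epsilon_v|v\rangle\langle v|+\sum_{u\sim v}t_{uv}|u\rangle\langle v| ,
\end{equation}
on the AN of generation $n\ge1$, which has $N=(3^n+5)/2$ sites. The second sum is over ordered pairs of neighbors. The potentials $\epsilon_v$ are independent and uniform on $[-\Delta/2,\Delta/2]$, and $\Ex$ denotes their average. The hoppings $t_{uv}=t_{vu}$ are arbitrary numbers in $[t_-,t_+]$, where $t_\pm=1\pm\delta/2$ and $0\le\delta<2$. In particular, they may be random and independent of the potentials.

The normalized eigenstates are $\psi_\mu$, with energies $E_\mu$. For $\Delta>0$ the spectrum is almost surely simple, because the discriminant is a nonzero polynomial in the potentials.

A site inserted at generation $g$ has \emph{level} $\ell_v=n-g$ and degree $k_v=3\cdot2^{\ell_v}$. The \emph{leaves} have level $0$ and the \emph{hub} has level $n-1$. The three outer \emph{corners} have level $n$ and degree $2^n+1$. The weighted degree is $\kappa_v=\sum_u t_{uv}^2$.

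A face of generation $n-h$ is a \emph{cell} of height $h$. Its interior is attached to the rest of the network only through its three vertices. For $h\ge1$, its center divides it into three cells of height $h-1$. The three vertices are the \emph{parents} of the center. They are mutually adjacent, and they are its only neighbors of equal or higher level.

The construction has three further consequences. Deleting all levels below $L$ leaves the AN of generation $n-L$. At each level $j<\ell_v$, a site $v$ has at most $k_v2^{-j}$ neighbors. Two adjacent sites above level $j$ have at most two common neighbors at level $j$.

We measure separation by
\begin{equation}
W(x,y)=\min_{\gamma:x\to y}\sum_{v\in\gamma}\ln k_v ,
\end{equation}
where $\gamma$ is a self-avoiding path, endpoints included. A minimizing path has no chords. Since parents are adjacent, its levels first rise and then fall, so each level occurs at most twice. In terms of the graph distance $d$,
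\begin{equation}\label{gauss}
W(x,y)\ge\lfloor d(x,y)^2/4\rfloor\ln2 .
\end{equation}

Let $A=E-H$ and $G=A^{-1}$. We use two standard representations of $G$. The first is the self-avoiding path expansion \cite{hundertmark,aw},
\begin{equation}\label{saw}
G_{xy}=\sum_{\gamma:x\to y}t(\gamma)\det G[\gamma],
\end{equation}
where $t(\gamma)$ is the product of the hoppings along $\gamma$. For a set of sites $S=\{v_1,v_2,\dots\}$, the principal minor is
\begin{equation}\label{minor}
\det G[S]=\frac{\det A^{(S)}}{\det A}=\prod_i G^{(v_1,\dots,v_{i-1})}_{v_iv_i}.
\end{equation}
Superscripts in parentheses list deleted sites.

The second is Gaussian elimination in order of increasing level. The corners go last, with later corners counted as parents of earlier ones. When $u$ is removed, its diagonal entry and its hopping to a parent $p$ are
\begin{equation}\label{elim}
D_u=E-\epsilon_u-\sum_w\frac{\tau_{wu}^2}{D_w},\quad
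\tau_{up}=t_{up}+\sum_w\frac{\tau_{wu}\tau_{wp}}{D_w}.
\end{equation}
The sums run over sites $w$ having $u$, or both $u$ and $p$, as parents. With $R_{up}=\tau_{up}/D_u$ and $D=\operatorname{diag}(D_u)$,
\begin{equation}\label{ldl}
G=(1-R)^{-1}D^{-1}(1-R^{T})^{-1}.
\end{equation}
Hence $G_{xy}$ is a sum over walks that ascend from $x$ and then descend to $y$. Each step carries a factor $\tau$ and each visit a factor $1/D_u$.

Positive constants $c$ and $C$ may change from line to line. They never depend on $n$, on the sites, or on the realization. The proofs are in the appendices.

\section{RESULTS}

We begin with localization.

\begin{theorem}\label{t1}
There are finite thresholds $\Delta_0(\delta)$ and $E_0(\Delta)$ with the following property. Let $I$ be a bounded interval, and assume one of:

(i) $\delta=0$ and $\Delta\ge\Delta_0$;

(ii) $\delta=0$, $\Delta>0$, and $|E|\ge E_0$ on $I$;

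(iii) $\delta<2$, $\Delta\ge\Delta_0$, and $|E|\le\Delta^2$ on $I$.

\noindent Then, for all large $n$ and all sites $x,y$,
\begin{equation}\label{corr}
\Ex\sum_{E_\mu\in I}|\psi_\mu(x)\psi_\mu(y)|\le Ce^{-cW(x,y)},
\end{equation}
where $c$ and $C$ depend only on $I$, $\Delta$, and $\delta$.
\end{theorem}

By Eq.~\eqref{gauss}, the decay is at least Gaussian in the graph distance. The sum in Eq.~\eqref{corr} also bounds the transition amplitude from $x$ to $y$ within the window $I$ at all times. The localization is therefore dynamical.

The mechanism can be described as follows. A site of degree $k$ acquires a self-energy of order $k$ from its neighbors, while the hoppings in Eq.~\eqref{elim} typically remain of order one. Crossing that site costs a factor $1/k$. Any route out of a large cell must cross sites of exponentially growing degree.

Theorem~\ref{t1} implies that $P_{\max}$ does not vanish as the network grows.

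\begin{corollary}\label{c1}
Under the same hypotheses, for each $\alpha\in(0,1)$ there is a height $h$ such that the following holds for all large $n$. On average, all but $\alpha N$ of the eigenstates in $I$ have weight at least $1-\alpha$ inside a single cell of height $h$. These states have $P_{\max}\ge(1-\alpha)3^{-h}$.
\end{corollary}

We next determine the actual size of the tails. The cost $1/k$ per site is exact to leading order.

\begin{theorem}\label{t2}
Under the hypotheses of Theorem~\ref{t1}, for all large $n$ and all $x,y$,
\begin{equation}\label{profile}
\Ex\sum_{E_\mu\in I}|\psi_\mu(x)|^2
\left|\ln\frac{|\psi_\mu(y)|}{|\psi_\mu(x)|}+W(x,y)\right|\le Cn .
\end{equation}
Moreover, for each $\alpha>0$, the expected number of pairs $(\mu,y)$ with $E_\mu\in I$ and
\begin{equation}\label{law}
\left|\frac{\log_2|\psi_\mu(y)|}{n^2}+\frac{2}{11}\right|>\alpha
\end{equation}
is $o(N^2)$.
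\end{theorem}

A typical amplitude thus behaves as
\begin{equation}
\ln|\psi_\mu(y)|\simeq-\frac{2\ln2}{11(\ln3)^2}\,(\ln N)^2 .
\end{equation}
The coefficient depends on neither the energy nor the disorder, which enter only the $O(n)$ error in Eq.~\eqref{profile}. Since distances are at most of order $n$, the Gaussian form of the decay cannot be improved. In case (i), Corollary~\ref{c1} and the law \eqref{law} extend to the whole spectrum. Indeed, $\operatorname{tr}H^2\le CN$, so a fraction at most $C/M^2$ of the eigenvalues exceeds $M$ in modulus.

We now identify the sites on which the states peak. The next result holds for every realization, including purely off-diagonal disorder. We write $\lambda=1+\Delta$.

\begin{theorem}\label{t3}
The following hold for every $n$, with constants that depend only on $\delta$.

(a) Every normalized eigenstate $\psi$ of energy $E$ satisfies
\begin{equation}\label{mean}
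c\,(|E|-\Delta/2)_+^2\le\sum_vk_v|\psi(v)|^2\le C(\lambda+|E|)^2 .
\end{equation}

(b) If $|E|\ge C_1\lambda$, every site $v$ at which $|\psi|$ is maximal satisfies
\begin{equation}\label{parab}
\bigl||E|-\sqrt{\kappa_v}\bigr|\le C_2\lambda .
\end{equation}

(c) If $E\ge C_1\lambda$ and no site satisfies Eq.~\eqref{parab}, then the number of eigenvalues above $E$ equals the number of sites with $\kappa_v>E^2$. The same is true of the number below $-E$.
\end{theorem}

Part (b) identifies the large-energy part of the convex curves drawn as guides to the eye in Ref.~\cite{souza}. They follow the parabola $\kappa_v=E^2+O(\lambda|E|)$, which explains their symmetry about $E=0$. Part (a) confines states near the band center to sites of low degree, and it bounds their weight on the hub by $C(\lambda+|E|)^22^{-n}$.

For $\delta=0$, part (c) shows that the outer spectrum consists of bands around $\pm\sqrt{3\cdot2^\ell}$, together with six states from the corners. Each band holds $3^{n-1-\ell}$ states. Case (ii) of Theorem~\ref{t1} therefore concerns a positive fraction of all eigenstates, however weak the disorder.

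Finally, we consider the two ends of the spectrum.

\begin{corollary}\label{c2}
Suppose that $\kappa_w\le0.7\kappa_{\rm hub}$ for all other sites $w$. Then, as $n\to\infty$, the lowest and highest eigenstates peak on the hub, with $E=\pm\sqrt{\kappa_{\rm hub}}+O(1)$ and $P_{\max}\to1/2$.
\end{corollary}

The hypothesis holds for $\delta=0$ and large $n$, since the ratio of corner degree to hub degree tends to $2/3$. For independent uniform hoppings it holds with probability tending to one, by the law of large numbers at the few sites that could violate it. The imbalance between the two edges reported in Ref.~\cite{souza} thus disappears in large networks.

\section{CONCLUSIONS}

We have proved that the disordered AN is localized at all energies for strong diagonal disorder, and in its outer bands for any diagonal disorder. The states decay as products of inverse degrees, so the leading order of their tails is fixed by the geometry alone. At large energies, the degree of the site carrying the maximum is fixed by the energy under both kinds of disorder.

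Two cases remain open. We have not proved localization in the central window at weak disorder, which Ref.~\cite{cardoso} suggests. For purely off-diagonal disorder we have only Theorem~\ref{t3} and Corollary~\ref{c2}. We have also not optimized the thresholds, and we do not claim that $\Delta_0$ lies within the range simulated in Ref.~\cite{souza}. The estimate of Appendix~\ref{appB} relies mainly on the separation of cells by a few sites, and it may be useful for other hierarchical networks.

\appendix

\section{Energy and degree}\label{appA}

In Appendices~\ref{appA} and \ref{appB}, unlabeled constants depend only on $\delta$, except in the proof of Corollary~\ref{c2}.

\emph{Triples.} Let $v$ be a vertex of a cell of height $h\ge3$. That cell contains $2^{h-3}$ cells of height $3$ with vertex $v$. In each, choose the center $q$, a level-$1$ site $p$ having $v$ and $q$ as parents, and the leaf $u$ whose neighbors are $v,p,q$. We call $\{u,p,q\}$ a \emph{triple} of $v$. The triples of $v$ are disjoint, and $v$ is a parent of all their members. If $(Af)(u)=0$, then
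\begin{equation}\label{triple}
|f(v)|^2\le C(1+|A_{uu}|)^2\sum_{w\in\{u,p,q\}}|f(w)|^2 .
\end{equation}
This remains true for hoppings in $[t_-/2,2t_+]$.

Every site $v$ is a vertex of a cell of height $\ell_v$. Take $f=\psi$, and sum Eq.~\eqref{triple} over the triples of all $v$ with $\ell_v\ge3$. Each site is counted at most three times. The remaining $v$ have $k_v\le12$, so the upper bound in Eq.~\eqref{mean} follows.

For the lower bound, write each bond as a pair of a site and one of its at most three parents. For $\|f\|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{form}
|\langle f|H|f\rangle|\le\frac\Delta2+C\Bigl(\sum_vk_v|f(v)|^2\Bigr)^{1/2}.
\end{equation}
Taking $f=\psi$ completes Theorem~\ref{t3}(a).

\emph{Elimination at large energy.} Let $|E|\ge C_1\lambda$ with $C_1$ large, and set
\begin{equation}
L=\min\{n,\lfloor\log_2(E^2/2t_+^2)\rfloor\}.
\end{equation}
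Sites below level $L$ have $\kappa_u\le3E^2/4$. We claim that they have $D_u/E\ge1/8$, and that all hoppings stay in $[t_-/2,2t_+]$ while they are removed.

Suppose that the levels below $j\le L$ have been removed with these bounds. Each remaining bond has received at most $2j$ corrections, so it has changed by at most $Cj/|E|$. This is less than $t_-/2$, because $j\le2\log_2|E|$.

A removed site $w$ of level $i$ has $|D_w-E|\le C(\lambda+2^i/|E|)$. Therefore
\[
\left|\frac{\tau_{wv}^2}{D_w}-\frac{t_{wv}^2}{E}\right|\le\frac{C(\lambda+i+2^i/|E|)}{E^2}.
\]
A remaining site $v$ has at most $k_v2^{-i}$ such neighbors. Summing over $i<j$ gives
\begin{equation}\label{self}
\Biggl|\sum_{\ell_w<j}\left(\frac{\tau_{wv}^2}{D_w}-\frac{t_{wv}^2}{E}\right)\Biggr|\le\frac{C\lambda k_v}{E^2}.
\end{equation}
For $\ell_v=j<L$ we obtain $D_v/E\ge1/4-C\lambda/|E|\ge1/8$, which closes the induction.

What remains is a \emph{reduced matrix} on the AN of generation $n-L$. Its degrees satisfy $c\kappa_v/E^2\le\tilde k_v\le2+C\kappa_v/E^2$. Its diagonal is $V_v-\epsilon_v$, where, by Eq.~\eqref{self},
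\begin{equation}\label{red}
|V_v-E+\kappa_v/E|\le C\lambda\tilde k_v .
\end{equation}
The numbers $V_v$ and the reduced hoppings do not depend on the potentials of the remaining sites.

\emph{Proof of Theorem~\ref{t3}(b,c).} If $|E-\kappa_v/E|$ exceeds a large multiple of $\lambda\tilde k_v$, row $v$ of the reduced matrix is strictly diagonally dominant. Its diagonal entry then has the sign of $E-\kappa_v/E$. Otherwise
\[
|E^2-\kappa_v|\le C\lambda(|E|+\kappa_v/|E|).
\]
For large $C_1$ this forces $\kappa_v\le2E^2$, and hence Eq.~\eqref{parab}.

At an eliminated site, an eigenstate obeys $D_u\psi(u)=\sum_p\tau_{up}\psi(p)$, so
\begin{equation}\label{low}
|\psi(u)|\le C\max_w|\psi(w)|/|E| .
\end{equation}
The maximum therefore lies in the reduced network, where $\psi$ solves the reduced equation. The row of a maximizing site cannot be strictly dominant, which proves (b).

In (c), all rows are dominant at both $\pm E$. The inertia of the reduced matrix is then given by the signs of its diagonal. The eliminated pivots have the sign of the energy, and Sylvester's law of inertia gives the count.

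\emph{Proof of Corollary~\ref{c2}.} Parts (b) and (c) give the energies and place the maximum on the hub $v$. Now $E^2$ is of order $2^n$, so the reduced degrees are bounded. By Eq.~\eqref{red}, the reduced diagonal has modulus at least $c|E|$ away from $v$. Together with Eq.~\eqref{low}, this gives $|\psi(w)|\le C/|E|$ for all $w\ne v$. Splitting the sites at level $0.9n$, we find
\[
\sum_{w\ne v}k_w|\psi(w)|^2\le C2^{0.9n}+C3^{0.1n}=o(E^2).
\]
Let $f$ be $\psi$ with its value at $v$ set to zero. The eigenvalue equation gives
\[
E\|f\|^2=(E-\epsilon_v)|\psi(v)|^2+\langle f|H|f\rangle .
\]
The last term is $o(|E|)$ by Eq.~\eqref{form}. Since $\|f\|^2+|\psi(v)|^2=1$, both tend to $1/2$.

\section{Minors of the Green function}\label{appB}

We treat the original and reduced matrices together. Let $A$ be a symmetric matrix on an AN, with hoppings in $[t_-/2,2t_+]$ and
\[
A_{vv}=V_v+\Delta\xi_v/2 .
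\]
The $V_v$ are fixed real numbers, and the $\xi_v=-2\epsilon_v/\Delta$ are independent and uniform on $[-1,1]$. Assume that $|V_u|+\lambda\le B$ on the leaves. Let $G$ be the inverse of $A$, or of its restriction to the sites below some level. Fix $s=1/16$.

\begin{lemma}\label{l1}
(a) For every set $S$ of sites in the domain of $G$,
\begin{equation}\label{key}
\Ex|\det G[S]|^s\le\prod_{v\in S}\frac{C}{\Delta^{s}}\left(1+\frac{2^{\ell_v/2}}{B^2}\right)^{-s}.
\end{equation}

(b) Suppose that $|V_v|\ge M$ whenever $1\le\ell_v\le J$, where $M\ge C2^J/\Delta$. Then Eq.~\eqref{key} also holds with the factors replaced by $C_JM^{-s}$ at those sites and by $C\Delta^{-s}$ at all others.
\end{lemma}

\begin{proof}
Add $i\nu$ to the diagonal, with $0<\nu\le1$. The bounds will be uniform in $\nu$, so Fatou's lemma removes it. As long as all $\im\xi_u\ge0$, every diagonal Green function of every restriction has its argument in $(-\pi,0)$. Write $F=\det G[S]$.

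\emph{Step 1: choice of cells.} Call a cell \emph{free} if its interior avoids $S$. For $v\in S$, choose a free cell $T_v$ with vertex $v$ and with the largest possible height $h_v\le\ell_v$. The next larger cell, if there is one, has $v$ as its center or as a vertex, so it is not free. Any two chosen cells thus coincide or have disjoint interiors.

The nonfree cells form a tree with at most $|S|$ terminal nodes. Hence at most $|S|$ cells have two or more nonfree subcells. For each height from $h_v+2$ to $\ell_v$, one such branching cell has $v$ as a vertex. Since a cell has three vertices,
\begin{equation}\label{count}
\sum_{v\in S}(\ell_v-h_v)\le4|S| .
\end{equation}

\emph{Step 2: a collective shift.} Let $T$ be a chosen cell of height $h\ge3$. Let $U_T$ be the union of the triples in $T$ of those $v$ with $T_v=T$. Then $|U_T|\le9\cdot2^{h-3}$. Set $\eta_T=2^{-h/2}/3$, and replace each $\xi_u$, $u\in U_T$, by
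\begin{equation}
\phi_\zeta(\xi_u)=\frac{\xi_u+\zeta}{1+\zeta\xi_u},\qquad \zeta=\zeta_T\in[-\eta_T,\eta_T].
\end{equation}
Small simultaneous shifts of this kind are familiar from arguments of Mermin--Wagner type \cite{milos}.

The new variable has density $\rho_\zeta(\xi)=(1-\zeta^2)/[2(1-\zeta\xi)^2]$ on $[-1,1]$, and
\[
\int_{-1}^1\frac{\rho_0^2}{\rho_\zeta}\,d\xi=\frac{1+\zeta^2/3}{1-\zeta^2}.
\]
Since $|U_T|\zeta^2\le1/8$, the product of these integrals over $U_T$ is at most $2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(\Ex|F|^s)^2\le2^{|S|}\,\Ex|F(\zeta)|^{2s}
\end{equation}
for all admissible values of the $\zeta_T$. We average each $\zeta_T$ uniformly over its interval.

\emph{Step 3: continuation to complex values.} We use an argument going back to Kolmogorov \cite{kolmogorov}. Let $f$ be rational, without zeros or poles in the upper half-plane, and with argument confined there to an interval of length $6\pi$. For $0<a\le1/8$,
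\begin{equation}\label{kol}
\frac1{2\eta}\int_{-\eta}^{\eta}|f(\zeta)|^a\,d\zeta\le C|f(i\eta)|^a .
\end{equation}
Indeed, after a constant phase change, $\operatorname{Re}f^a\ge\cos(3\pi/8)|f|^a$. This positive harmonic function dominates the Poisson integral of its boundary values. The uniform density in Eq.~\eqref{kol} is at most $\pi$ times the Poisson kernel at $i\eta$.

For $\im\zeta>0$ and real $|\xi|<1$, we have $\im\phi_\zeta(\xi)>0$. Let $\partial T$ be the set of vertices of $T$ that lie in the domain. Deleting $\partial T$ isolates the interior of $T$, which avoids $S$. The interior determinant therefore cancels in Eq.~\eqref{minor}. As a function of $\zeta_T$,
\[
F=\text{const}\times\frac{\det G[\partial T]}{\det G^{(S)}[\partial T\setminus S]} .
\]
This is a product of at most six diagonal Green functions or their inverses, so Eq.~\eqref{kol} applies. It also applies to $\xi_v$ for $v\in S$, because $F$ is then a constant times $G_{vv}$. Treating these variables one at a time gives
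\begin{equation}\label{cont}
(\Ex|F|^s)^2\le C^{|S|}\,\Ex|F_*|^{2s}.
\end{equation}
Here $F_*$ is evaluated at $\zeta_T=i\eta_T$ and at $\xi_v=i$ for $v\in S$.

\emph{Step 4: damping.} At this point $|\phi_{i\eta}(\xi)|\le1$ and $\im\phi_{i\eta}(\xi)\ge\eta(1-\xi^2)/2$. For each triple, let $Y$ be the minimum of $1-\xi_u^2$ over its three sites. Let $Y_v\le1$ be the mean of $Y$ over the triples of $v$ in $T_v$, with $Y_v=1$ if $h_v<3$.

Extend a vector $\varphi$ on $S$ to a function $f$ with $Af=0$ off $S$. Then
\[
\im\,\varphi^\dagger G[S]^{-1}\varphi=\sum_u\im A_{uu}\,|f(u)|^2 .
\]
Each $v\in S$ contributes at least $\Delta|\varphi_v|^2/2$ directly. If $h_v\ge3$, Eq.~\eqref{triple} shows that its triples contribute at least $c\Delta2^{h_v/2}Y_v|\varphi_v|^2/B^2$. A cell is shared by at most three sites of $S$. The sum is therefore at least $\sum_vm_v|\varphi_v|^2$, with
\[
m_v=c\Delta Y_v\,(1+2^{h_v/2}/B^2).
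\]
With $m=\operatorname{diag}(m_v)$, all singular values of $m^{-1/2}G[S]^{-1}m^{-1/2}$ are at least $1$. Thus $|F_*|\le\prod_vm_v^{-1}$.

Different cells are independent. Within one cell, the H\"older and Jensen inequalities bound the mean of $\prod_vY_v^{-2s}$ by $\Ex Y^{-6s}$, which is finite because $6s<1$. We insert this in Eq.~\eqref{cont} and replace $h_v$ by $\ell_v$. By Eq.~\eqref{count}, the replacement costs a factor $C^{|S|}$. This proves (a).

For (b), make no collective shift. Apply Eq.~\eqref{kol} with $a=s$ to each $\xi_u$ with $u\in S$. Apply it also at every neighbor of a site of $S$ whose level is in $[1,J]$. This is allowed because, for $u\notin S$, $F$ is a constant times $G_{uu}/G^{(S)}_{uu}$. The cost is $C$ per site, or $C_J$ per site of level in $[1,J]$.

Each factor in Eq.~\eqref{minor} is now at most $2/\Delta$ in modulus. For $1\le\ell_v\le J$, its inverse is $A_{vv}-b^Tg$. Here $b$ is the vector of hoppings from $v$, and $g$ solves $A'g=b$ for a restriction $A'$ that omits $v$. Let $g'$ be the restriction of $g$ to the neighbors of $v$. All these neighbors are damped, so
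\[
\tfrac\Delta2\|g'\|^2\le\im g^\dagger A'g\le\|b\|\,\|g'\| .
\]
Hence $|b^Tg|\le2\|b\|^2/\Delta\le M/2$, and the factor is at most $2/M$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{appC}

\begin{lemma}\label{l2}
Let $\omega_\ell\ge0$ and $\theta_1=1+2\omega_0$, and assume that
\begin{equation}\label{small}
\sum_{\ell\ge1}\omega_\ell\le\frac1{6\theta_1}.
\end{equation}
Then, for all $x,y$,
\[
\sum_{\gamma:x\to y}\prod_{v\in\gamma}\omega_{\ell_v}\le\max(1,3\omega_0)^2 .
\]
If $x$ and $y$ are adjacent and have level at least $\ell$, consider only paths whose intermediate sites lie below level $\ell$. Their sum, without the endpoint weights, is at most $3\theta_1/2$.
\end{lemma}

\begin{proof}
Remove the levels one at a time, keeping a weight $\theta_\ell$ on each bond, with $\theta_0=1$. Deleting the intermediate sites of the lowest level from a path leaves a path, because parents are adjacent. Each remaining bond arises directly or from one of at most two detours. We may thus take
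\[
\theta_{\ell+1}=\theta_\ell+2\omega_\ell\theta_\ell^2 .
\]
Since $\theta_{\ell+1}^{-1}\ge\theta_\ell^{-1}-2\omega_\ell$, Eq.~\eqref{small} gives $\theta_\ell\le3\theta_1/2$. This proves the second claim.

Moving an endpoint of level $\ell$ to one of its parents costs $3\omega_\ell\theta_\ell$. This is $3\omega_0$ at level $0$ and less than $1$ afterward. The procedure ends with a single site or with paths in the outer triangle. Above level $0$, either contributes at most $1$.
\end{proof}

Suppose that the minors obey a product bound, and let $\omega_\ell$ be its factors multiplied by $(2t_+)^s$. Suppose also that the weights $\omega_\ell(3\cdot2^\ell)^{s/32}$ satisfy Eq.~\eqref{small}. Equation~\eqref{saw}, subadditivity of $|\cdot|^s$, and Lemma~\ref{l2} then give
\begin{equation}\label{fm}
\Ex|G_{xy}|^s\le Ce^{-cW(x,y)},\qquad \Ex|\tau_{up}|^s\le C .
\end{equation}
For the second bound, expand the Green function of the levels below $\ell_u$ and use the second part of Lemma~\ref{l2}. When $u$ is a corner, that bound refers to the hopping before any corner is removed. We now verify the assumption in each regime.

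\emph{Strong disorder.} If $B\le3\Delta^2$, Lemma~\ref{l1}(a) and the inequality $1+a\ge a^{1/8}$ give
\[
\omega_\ell\le C\Delta^{-s/2}2^{-s\ell/16}.
\]
The assumption holds once $\Delta\ge\Delta_0(\delta)$. With $V_v=E$ and $|E|\le\Delta^2$, this covers case (iii).

\emph{Outer bands.} Let $\delta=0$ and $|E|\ge C_3\lambda$, with $C_3$ large. For large $n$, Theorem~\ref{t3}(b) places all such eigenvalues in $I$ inside the bands
\[
\bigl||E|-\sqrt{3\cdot2^\ell}\bigr|\le C_2\lambda .
\]
On such a band, $L=\ell$. Condition on the potentials below level $L$ and pass to the reduced matrix. By Eq.~\eqref{red}, its leaves have $|V_u|\le C\lambda$, and its other noncorner sites have $|V_v|\ge|E|/4$. We can therefore take $B=C\lambda$, independently of $E$.

For large $\Delta$ we have $B\le3\Delta^2$ and $C_3\lambda\le\Delta^2$. The strong-disorder estimate then applies to the reduced matrix at all energies not yet covered. This handles case (i).

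For arbitrary $\Delta>0$, take the geometric mean of the two bounds in Lemma~\ref{l1}, with $M=|E|/4$ and $n>L+J$. With levels measured in the reduced network,
\[
\omega_\ell\le
\begin{cases}
C_{J,\Delta}|E|^{-s/2},&1\le\ell\le J,\\
C_\Delta2^{-s\ell/4},&\text{otherwise}.
\end{cases}
\]
The bound on $\omega_0$ does not depend on $J$ or $E$. Choosing first $J$ and then $E_0(\Delta)$ large verifies the assumption in case (ii).

It remains to transfer Eq.~\eqref{fm} from the reduced Green function $\tilde G$ to $G$. From now on, constants may depend on $I$ and $\Delta$. Block inversion gives
\[
G_{xy}=G^{<L}_{xy}+\sum_{a,a'}\Phi_{xa}\tilde G_{aa'}\Phi_{ya'} .
\]
Here $a=x$ if $\ell_x\ge L$. Otherwise $a$ runs over the vertices of the height-$L$ cell containing $x$, and likewise for $a'$. The first term vanishes unless $x$ and $y$ lie inside the same such cell, in which case $W(x,y)\le C$.

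Since $L$ is bounded on $I$, Appendix~\ref{appA} bounds $G^{<L}$, $\Phi$, and the hoppings $\tau$ below level $L$. The other $\tau$ coincide with those of the reduced matrix. Finally, $\ln k_v\le C\ln\tilde k_v$, so $W(x,y)\le C+C\tilde W(a,a')$. Thus Eq.~\eqref{fm} holds for the original network. It does so on a nonrandom set $I'\subset I$ that contains all eigenvalues in $I$.

\emph{Eigenstates.} We use spectral averaging \cite{sw,aw}. Write $G_{xx}=1/[g(E)-\epsilon_x]$ and $\chi(E)=G_{yx}/G_{xx}$. Neither $g$ nor $\chi$ depends on $\epsilon_x$. The eigenstates with $\psi_\mu(x)\ne0$ satisfy
\[
g(E_\mu)=\epsilon_x,\quad|\psi_\mu(x)|^2=\frac1{g'(E_\mu)},\quad\frac{\psi_\mu(y)}{\psi_\mu(x)}=\chi(E_\mu).
\]
Changing variables from $\epsilon_x$ to $E$ gives, for any $f\ge0$,
\begin{multline}\label{avg}
\Ex\sum_{E_\mu\in I}|\psi_\mu(x)|^2f\!\left(\frac{\psi_\mu(y)}{\psi_\mu(x)}\right)\\
=\frac1\Delta\int_{I'}\Ex\bigl[\mathbf 1_{|g|\le\Delta/2}\,f(\chi)\bigr]\,dE .
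\end{multline}
On the right, $|\chi|=|g-\epsilon_x||G_{yx}|\le\Delta|G_{yx}|$. With $f=|\cdot|^s$, Eq.~\eqref{fm} yields
\[
\Ex\sum_{E_\mu\in I}|\psi_\mu(x)|^{2-s}|\psi_\mu(y)|^s\le Ce^{-cW(x,y)} .
\]
The same bound holds with $x$ and $y$ exchanged. The Cauchy--Schwarz inequality applied to the two gives Eq.~\eqref{corr}.

\section{The decay profile}\label{appD}

We prove Eq.~\eqref{profile}. When $|g|\le\Delta/2$, the average of $\bigl|\ln|g-\epsilon_x|\bigr|$ over $\epsilon_x$ is bounded. Set $Z=\ln|G_{xy}|+W(x,y)$. By Eq.~\eqref{avg} and $|Z|=2Z_+-Z$, it suffices to show that
\begin{equation}\label{two}
\int_{I'}\Ex Z_+\,dE\le Cn,\qquad\int_{I'}\Ex Z\,dE\ge-Cn .
\end{equation}

\emph{Size of the pivots.} Let $D(z)$ be the inverse of the diagonal Green function at $v$ of any restriction of $H$. It maps the upper half-plane to itself and is real on the real axis. If $E$ has the standard Cauchy law, then $D(E)$ is Cauchy with center $\operatorname{Re}D(i)$ and width $\im D(i)$. This classical fact \cite{awc} follows from the Poisson formula for $e^{iaD(z)}$, $a>0$.

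Now $|D(i)|\le1+\Delta/2+\kappa_v\le Ck_v$. Moreover, $\im D(i)=\|f\|^2$, where $f(v)=1$ and $(i-H)f=0$ at the other sites of the restriction. For the pivot $D_v$ of Eq.~\eqref{elim}, the restriction contains all lower levels. Equation~\eqref{triple} then gives $\im D_v(i)\ge ck_v$. For every realization, we conclude that
\begin{equation}\label{piv}
\int_I\ln_+\frac{|D|}{k_v}\,dE\le C,\qquad\int_I\ln_+\frac{k_v}{|D_v|}\,dE\le C .
\end{equation}

\emph{Upper bound.} An ascending path from $x$ visits only corners and centers of cells that contain $x$. There are at most $n+3$ such sites. Equation~\eqref{ldl} thus involves at most $4^{n+3}$ walks. Each visits a site or a bond at most twice, and its product of inverse degrees is at most $e^{-W}$. Therefore
\[
Z\le Cn+2\sum_u\ln_+\frac{k_u}{|D_u|}+2\sum_{u,p}\ln_+|\tau_{up}| ,
\]
with $O(n)$ terms in each sum. Equations~\eqref{fm} and \eqref{piv} bound the integrated mean of every term. For the bond between the last two corners, use Eq.~\eqref{elim} once more. This proves the first inequality in Eq.~\eqref{two}.

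\emph{Lower bound.} We must exclude cancellations between paths. Let $\gamma$ minimize $W(x,y)$. It has no chords and at most $2n+2$ sites. Its sites of level $0$ or $1$, which we call \emph{small}, number at most four and lie at its ends. Let $X$ be the set of their neighbors outside $\gamma$, so that $|X|\le24$.

Each bond $e=ab$ of $\gamma$ with no small endpoint is a side of a cell of height $2$. Let $p_e$ be the center of that cell, and let $u_e$ be the leaf with neighbors $a,b,p_e$. Neither lies on $\gamma$, since $\gamma$ has no chords. The $u_e$ are distinct and are not in $X$. Let $U$ consist of $X$ and all $p_e,u_e$, and put $S=\gamma\cup U$. Then $|S|\le Cn$ and
\begin{equation}\label{cost}
\sum_{v\in S}\ln k_v\le W(x,y)+Cn .
\end{equation}

The cofactor $\Gamma=G_{xy}\det A$ is affine in each $A_{uu}$, $u\in U$. Consider the coefficient of the monomial that contains all these variables except the $A_{u_eu_e}$. It is the same cofactor with $X$ and the $p_e$ deleted, and with $A_{u_eu_e}=0$.

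In this matrix the small sites have neighbors only on $\gamma$. Expanding along them from both ends removes them and produces a product of hoppings. If every site of $\gamma$ is small, what is left is $\det A^{(S)}$.

Otherwise, let $v_0,\dots,v_r$ be the remaining part of $\gamma$. Its cofactor omits column $v_0$ and row $v_r$. The $r$ rows $u_e$ are supported on the columns $v_1,\dots,v_r$, where they form a triangular block with hoppings on the diagonal. Likewise, the $r$ columns $u_e$ form a triangular block on the rows $v_0,\dots,v_{r-1}$. The rest of the matrix is $A^{(S)}$. In both cases the coefficient has modulus at least $c^{|\gamma|}|\det A^{(S)}|$.

For $E\in I$, the variable $A_{uu}$ is uniform on a bounded interval of length $\Delta$. Hence, for real $a$ and $b$,
\[
\Ex\ln|aA_{uu}+b|\ge\ln\max(|a|,|b|)-C .
\]
Applying this successively to the sites of $U$ gives $\Ex\ln|\Gamma|\ge\Ex\ln|\det A^{(S)}|-Cn$. Subtracting $\Ex\ln|\det A|$, we obtain
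\[
\Ex\ln|G_{xy}|\ge\Ex\ln|\det G[S]|-Cn .
\]
Factor the minor by Eq.~\eqref{minor} and apply the first bound in Eq.~\eqref{piv} to each factor. With Eq.~\eqref{cost}, this gives the second inequality in Eq.~\eqref{two}.

\section{Typical sites}\label{appE}

We adapt the block decomposition used for graph distances in Refs.~\cite{albenque,kolossvary}. The same constant appears in the mean distance $4n/11$ of the AN \cite{zhang}.

Label the vertices of each cell $1,2,3$, so that subcell $i$ replaces vertex $i$ by the center. A uniformly chosen site $x$ has level $O(1)$ in probability. Given its level, the nested cells $T_0\supset T_1\supset\cdots$ containing it are specified by independent uniform letters from $\{1,2,3\}$.

Cut this word into consecutive shortest blocks containing all three letters. Let their ends be $\sigma_1<\sigma_2<\cdots$, with $\sigma_0=0$. The block lengths are independent, with mean $1+3/2+3=11/2$. By the law of large numbers,
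\begin{equation}\label{lln}
\sum_i(n-\sigma_i)=\frac{n^2}{11}\,(1+o(1))
\end{equation}
in probability, where the sum is over complete blocks.

The three vertices of $T_{\sigma_i}$ are inserted during block $i$. Their levels lie between $n-\sigma_i$ and $n-\sigma_{i-1}$, and they separate $x$ from the outside of that cell. Every path from $x$ to the outside meets one of them.

Conversely, let $z_i$ be the vertex of $T_{\sigma_i}$ that is replaced last in the next block. It is adjacent to all three vertices of $T_{\sigma_{i+1}}$. After the last complete block, choose a vertex that is never replaced, which is a parent of $x$. The $z_i$ then form a path from a corner to $x$, with one site per block.

The words of two independent sites $x$ and $y$ differ after $O(1)$ letters, in probability. Beyond that point their cells have disjoint interiors. Combining the two bounds with Eq.~\eqref{lln} gives
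\begin{equation}\label{Wtyp}
\frac{W(x,y)}{n^2}\to\frac{2\ln2}{11}\quad\text{in probability}.
\end{equation}

To finish Theorem~\ref{t2}, give $(\mu,x,y)$ the weight $|\psi_\mu(x)|^2/N^2$. Both $(x,y)$ and $(\mu,y)$ are then uniformly distributed. The event $|\psi_\mu(x)|<1/N$ has weight at most $1/N$, and outside it $\ln|\psi_\mu(x)|=O(n)$. Equations~\eqref{profile} and \eqref{Wtyp}, with Markov's inequality, show that the event \eqref{law} with $E_\mu\in I$ has expected weight $o(1)$.

For Corollary~\ref{c1}, let $T^j(x)$ be the interior of the height-$j$ cell containing $x$, or the empty set if there is none. Suppose that $\ell_x<j/2$, and split the letters between heights $j$ and $j/2$ into groups of three. Each group contains all three letters with probability $2/9$. Except with probability $Ce^{-cj}$, at least $cj$ groups do so. Each of these supplies three new separating sites of level at least $j/2$.

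Thus all but a fraction $Ce^{-ch}$ of the sites $x$ satisfy
\[
W(x,y)\ge cj^2\quad\text{for all }h\le j\le n\text{ and }y\notin T^j(x).
\]
At most $3^{j+1}$ sites $y$ lie outside $T^j(x)$ but inside the next cell, counting the corners when $j=n$. We use Eq.~\eqref{corr} for these $x$ and normalization for the others. This gives
\begin{multline*}
\frac1N\,\Ex\sum_{E_\mu\in I}\sum_x|\psi_\mu(x)|^2\sum_{y\notin T^h(x)}|\psi_\mu(y)|^2\\
\le Ce^{-ch}+C\sum_{j\ge h}3^{j}e^{-cj^2},
\end{multline*}
which is less than $\alpha^2$ for large $h$. A state with weight below $1-\alpha$ in every height-$h$ cell contributes more than $\alpha$ to the sum over $\mu$. The expected number of such states is therefore at most $\alpha N$.

\end{document}
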